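\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title[Dynamics of the upper critical Choquard equation]
{Dynamics of the upper critical Choquard equation for every Riesz order: global existence, scattering and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing equation
\[
i\partial_t\psi+\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0\quad\text{in }\R\times\R^N,
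\]
where $N\ge4$, $\alpha\in(0,N)$ is arbitrary, $p=\frac{N+\alpha}{N-2}$, $\mu\ge0$ and $2<q<2+\frac4N$. Without any symmetry assumption, we prove

(1) If $\mu=0$, every $H^1$ datum below the ground state has a global solution which scatters.

(2) If $\mu>0$ and the mass is below an explicit threshold, every datum in the potential well under the mountain pass level has a global solution which does not concentrate, and the ground states are orbitally stable.

For $p\ge2$ the solutions are unique and continuous in $H^1$, and scattering holds in $H^1$. For $p<2$, where the nonlinearity is not Lipschitz, they are weak solutions and scatter in $H^\theta$ for all $\theta<1$. The proof replaces the perturbation theory of the Kenig--Merle method by a Liouville theorem for non-radiative weak solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the long time behaviour of solutions to
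\begin{equation}\label{eq}
i\partial_t\psi+\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0,\qquad \psi(0)=\psi_0\in H^1(\R^N).
\end{equation}
Here $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential of order $\alpha\in(0,N)$, $p=\frac{N+\alpha}{N-2}$ is the upper critical exponent, $\mu\ge0$ and $2<q<2+\frac4N$. Equations of this type go back to the models of Pekar and Choquard, see \cite{MVS}. They are also called generalized Hartree equations. The energy is
\[
E(v)=E_0(v)-\frac\mu q\|v\|_q^q,\qquad E_0(v)=\frac12\|\nabla v\|_2^2-\frac1{2p}D(v),\qquad D(v)=\int(I_\alpha*|v|^p)|v|^p .
\]
Let $S_\alpha$ be the best constant in $D(v)\le S_\alpha^{-p}\|\nabla v\|_2^{2p}$. A suitable multiple $W$ of the Aubin--Talenti function is a stationary solution for $\mu=0$, called the ground state, and
\[
K_*:=\|\nabla W\|_2^2=S_\alpha^{\frac{N+\alpha}{2+\alpha}},\qquad E_*:=E_0(W)=\frac{p-1}{2p}K_* .
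\]

\begin{definition}
A weak solution of \eqref{eq} is a weakly continuous $H^1$-valued function of $t$ which satisfies the equation in the sense of distributions.
\end{definition}

For $\mu=0$ the problem is energy-critical. The ground state conjecture says that data with $E_0(\psi_0)<E_*$ and $\|\nabla\psi_0\|_2^2<K_*$ give global solutions which scatter. For the local Schr\"odinger equation, this was proved by Kenig and Merle \cite{KM} for radial data and $N=3,4,5$. General data were treated by Killip and Visan \cite{KV1} for $N\ge5$, by Dodson \cite{Do} for $N=4$, and recently by Su and Zhao \cite{SZ} and Chung and Han \cite{CH1} for $N=3$. For the Hartree equation ($p=2$, $\alpha=N-4$) it is due to Miao, Xu and Zhao \cite{MXZ} in the radial case and to Li, Miao and Zhang \cite{LMZ} in general. For other powers, radial solutions are studied in \cite{LLTX}, and the three-dimensional non-radial problem in the recent preprint \cite{CH2}. To our knowledge, the non-radial problem was open for $N\ge4$ and $p\ne2$.

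If $\alpha<N-4$, then $p<2$ and the nonlinearity is only H\"older continuous at the zeros of $\psi$. Local well-posedness for $p<2$ is known for data with weighted upper and lower bounds \cite{ARR}, but not in $H^1$. The Kenig--Merle method rests on a stability theory for the Cauchy problem, so it does not apply in this range.

For $\mu>0$, following the work of Soave \cite{So} and of Jeanjean, Jendrej, Le and Visciglia \cite{JJLV} on the local equation, Li \cite{Li} studied $E$ on $S_a=\{\|v\|_2^2=a\}$ for $a\le a_0$, where $a_0=a_0(N,\alpha,q,\mu)$ is explicit. For $0<\|v\|_2^2\le a_0$, the fiber map
\[
\Psi_v(\tau)=E\big(\tau^{N/2}v(\tau\,\cdot)\big)
\]
has a local minimum point $\tau_v^+$ and a global maximum point $\tau_v^->\tau_v^+$. Li found a set $\mathcal G_a$ of ground states at a level $m_a<0$, and a second standing wave at the mountain pass level
\[
c_a:=\inf_{v\in S_a}\Psi_v(\tau_v^-)>0 .
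\]
Under the restriction $N-4\le\alpha<N-2$, Li also proved that $\mathcal G_a$ is orbitally stable, and that data of finite variance with $E(\psi_0)<c_a$ and $\tau^-_{\psi_0}<1$ blow up. The necessity of this restriction is left open in \cite[Remark 1.9]{Li}, and the region $E(\psi_0)<c_a$, $\tau^-_{\psi_0}>1$ is treated there only near $\mathcal G_a$.

Our main results are the following.

\begin{theorem}\label{T1}
Let $N\ge4$, $\alpha\in(0,N)$ and $\mu=0$. Let $\psi_0\in H^1$ satisfy $E_0(\psi_0)<E_*$ and $\|\nabla\psi_0\|_2^2<K_*$. Then \eqref{eq} has a global weak solution $\psi$ with the following properties.

(1) $\psi\in L^\infty(\R;H^1)\cap C(\R;L^2\cap L^{2^*})$, $\|\psi(t)\|_2=\|\psi_0\|_2$ and $E(\psi(t))\le E(\psi_0)$.

(2) $\psi\in L^2(\R;L^{2^*})$, $\|\psi(t)\|_{2^*}\to0$ as $|t|\to\infty$, and there are $\psi_\pm\in H^1$ with
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|\psi(t)-e^{it\Delta}\psi_\pm\|_{H^\theta}=0\qquad\text{for all }0\le\theta<1 .
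\end{equation}

(3) If $p\ge2$, then $\psi\in C(\R;H^1)$, it is the only solution continuous in $H^1$ on any interval containing $0$, and it conserves the energy. Moreover \eqref{scat} holds for $\theta=1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge4$, $\alpha\in(0,N)$, $\mu>0$, $2<q<2+\frac4N$ and $0<a\le a_0$. Let $\psi_0\in S_a$ satisfy $E(\psi_0)<c_a$ and $\tau_{\psi_0}^->1$. Then:

(1) \eqref{eq} has a global weak solution $\psi$ with the properties in Theorem \ref{T1} (1).

(2) If $p\ge2$, then $\psi\in C(\R;H^1)$, it is unique as in Theorem \ref{T1} (3), and it conserves the energy.

(3) If $a<a_0$, then $\mathcal G_a$ is orbitally stable for these solutions. That is, all data close to $\mathcal G_a$ satisfy the hypotheses above with their own mass, and $\sup_t\operatorname{dist}_{H^1}(\psi(t),\mathcal G_a)\to0$ as $\operatorname{dist}_{H^1}(\psi_0,\mathcal G_a)\to0$.
\end{theorem}

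The threshold in Theorem \ref{T1} is the energy of a solution which does not scatter. Theorem \ref{T2} is the complement of the blow-up result of \cite{Li} below the level $c_a$.

\begin{remark}
The theorems hold for every limit of the truncated solutions built in Section 4. For $p<2$, the mere existence of such limits is a routine compactness fact; what we prove is that they do not concentrate and, for $\mu=0$, that they scatter. We do not prove uniqueness or conservation of energy for $p<2$. The case $N=3$ is not covered, because Proposition \ref{decay} needs a dispersive decay faster than $|t|^{-3/2}$.
\end{remark}

We now describe the proof. If a solution concentrates, or fails to decay, rescaling produces a nonzero entire solution which contains no incoming free wave. We prove that no such solution exists (Theorem \ref{liou}). No minimal counterexample is constructed, two nonlinear solutions are never compared, and the limit is not known to be compact modulo symmetries.

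The Liouville theorem has two ingredients. First, a non-radiative solution with bounded concentration scales has mass $O(R^{1-2/N})$ in balls of radius $R$. The proof uses only the size and the H\"older continuity of the nonlinearity. This growth is too fast for the usual virial weight, so we use an interaction Morawetz weight growing like $|x|^{1+1/N}$, whose Hessian is far from isotropic. Second, the virial functional is positive below the ground state for every dilation in $N-1$ directions. This gives the right sign both to the Morawetz inequality and to the defects created by weak limits.

Several tools are borrowed. Extracting non-radiative parts of bounded solutions goes back to \cite{Tao,DKM}, and the reduced Duhamel formula to \cite{TVZ}. The interaction Morawetz inequality and the double Duhamel argument come from \cite{CKSTT1,CKSTT2}; we use the latter with Gaussian weights as in \cite{KV2}. Estimate \eqref{block} is of the type found in \cite{Ka,Fo}. Virial functionals in part of the variables appear in \cite{AC}. A time-dependent Morawetz radius is used in \cite{Do}, and the idea of absorbing its motion into a square is from \cite{SZ}.

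Section 2 collects preliminaries and Section 3 contains the variational estimates. Section 4 introduces the approximate solutions and their blow-up limits. Sections 5 and 6 prove the decay estimate and the Liouville theorem. Theorems \ref{T1} and \ref{T2} are proved in Section 7.

\smallskip
\textbf{Notation}: Throughout, $N\ge4$, $2^*=\frac{2N}{N-2}$, $s=1-\frac1N$, $\langle x\rangle_r=(r^2+|x|^2)^{1/2}$ and $\langle x\rangle=\langle x\rangle_1$. We write $\dot H^1=D^{1,2}(\R^N)$. The $P_M$, $M\in2^{\mathbb Z}$, are Littlewood--Paley projections. The function $\chi$ is a smooth radial cut-off with $1_{B(0,1)}\le\chi\le1_{B(0,2)}$, and $\M$ is the uncentred maximal operator on $\R$. We put
\[
\|f\|_{[\zeta]}=\|f\|_{L^b}\ \text{ with }\ \frac Nb=\frac{N-2}2+\zeta,\qquad
\m_v(\sigma)=\sup_x\int_{B(x,\sigma)}|v|^2 .
\]
Thus $[0]$, $[1]$, $[2]$ stand for $L^{2^*}$, $L^2$, $L^{2N/(N+2)}$. We pass to subsequences without comment.

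\section{Preliminaries}

We use the Strichartz estimates, including the endpoint \cite{KT}, and the Bernstein and dispersive inequalities
\[
\|P_Mf\|_{[\zeta']}\lesssim M^{\zeta-\zeta'}\|P_Mf\|_{[\zeta]}\quad(\zeta'\le\zeta),\qquad
\|e^{i\tau\Delta}f\|_{[1-\beta]}\lesssim|\tau|^{-\beta}\|f\|_{[1+\beta]}\quad(0\le\beta\le\tfrac N2).
\]
The operator $\M$ is bounded on $L^b(\R)$ for $b>1$, and by \cite{CR}
\begin{equation}\label{A1}
\M\big((\M f)^\beta\big)\le C_\beta(\M f)^\beta\qquad(0\le\beta<1).
\end{equation}

The first part of the next lemma follows from the H\"older and Hardy--Littlewood--Sobolev inequalities. The second is a case of the Stein--Weiss inequality \cite{SW}.

\begin{lemma}\label{HLS}
(1) Let $f_i\ge0$, $\pi_i\ge0$, $\pi_1+\pi_2=p$, $\pi_3+\pi_4=p-1$ and $|\pi_1\zeta_1+\pi_2\zeta_2|<\frac{N-\alpha}2$. If all Lebesgue exponents lie in $[1,\infty]$, then
\[
\big\|\big(I_\alpha*(f_1^{\pi_1}f_2^{\pi_2})\big)f_3^{\pi_3}f_4^{\pi_4}\big\|_{[2+\sum\pi_i\zeta_i]}\lesssim\prod\|f_i\|_{[\zeta_i]}^{\pi_i}.
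\]
(2) If $0\le\beta<\frac{N-\alpha}2$, then $\iint I_\alpha(x-x')\big(|x'|/|x|\big)^\beta|f(x)h(x')|\lesssim\|f\|_{\frac{2N}{N+\alpha}}\|h\|_{\frac{2N}{N+\alpha}}$.
\end{lemma}

Taking $\pi_1=\frac{N-\alpha}{N-2}$, $\zeta_2=0$ and $\zeta_1=\zeta_3=\zeta_4=\zeta$, we get
\begin{equation}\label{size}
\big\|(I_\alpha*|v|^p)|v|^{p-1}\big\|_{[2+\frac{N+2}{N-2}\zeta]}\lesssim\|v\|_{[0]}^{\frac{2\alpha}{N-2}}\|v\|_{[\zeta]}^{\frac{N+2}{N-2}},\qquad0\le\zeta\le\zeta_*:=\frac{N-2}{2N}.
\end{equation}

\begin{lemma}\label{basic}
Let $v\in\dot H^1$. Then $\m_v(\sigma)=o(\sigma^2)$ as $\sigma\to0$ and as $\sigma\to\infty$, and
\begin{gather}
\|P_Mv\|_\infty\lesssim M^{N/2}\m_v(1/M)^{1/2},\qquad
\|v\|_{2^*}\lesssim\|\nabla v\|_2^{1-\frac2N}\sup_M\big(M^{1-\frac N2}\|P_Mv\|_\infty\big)^{\frac2N},\label{GMO}\\
\int\frac{w|v|^2}{|x|^2}+\|w^{1/2}v\|_{2^*}^2\lesssim\int w|\nabla v|^2\qquad\text{for }w=\langle x\rangle_r^{-s},\ r>0.\label{Hardy}
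\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $\m_v(\sigma)\lesssim\sigma^2\|v\|_{2^*}^2$ and density. The first bound in \eqref{GMO} is the Cauchy--Schwarz inequality on cubes of side $1/M$, and the second is proved in \cite{GMO}. The Hardy inequality in \eqref{Hardy} follows from $\dv(wx/|x|^2)\ge(N-2-s)w/|x|^2$. Since $|\nabla w|\le w/|x|$, the Sobolev inequality gives the rest.
\end{proof}

We also use the Brezis--Lieb property \cite[Lemma 2.4]{MVS}: if $v_n\rightharpoonup v$ in $\dot H^1$, then $D(v_n)=D(v)+D(v_n-v)+o(1)$.

By \cite{Ge}, a bounded sequence $g_n\ge0$ in $\dot H^1$ has, along a subsequence, a \emph{profile decomposition}. This consists of at most countably many nonzero weak limits $\phi^j$ of $(\sigma_n^j)^{\frac{N-2}2}g_n\circ T_n^j$, where $T_n^jx=x_n^j+\sigma_n^jx$, such that
\[
|\log(\sigma_n^i/\sigma_n^j)|+|x_n^i-x_n^j|/\sigma_n^i\to\infty\quad(i\ne j),\qquad\sum_j\|\nabla\phi^j\|_2^2\le\limsup_n\|\nabla g_n\|_2^2,
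\]
and such that the functions $\phi_n^j=(\sigma_n^j)^{-\frac{N-2}2}\phi^j\circ(T_n^j)^{-1}$ satisfy
\[
\lim_J\limsup_n\Big\|g_n-\sum_{j\le J}\phi_n^j\Big\|_{2^*}=0 .
\]
We write $d\nu_g=I_\alpha(x-x')g(x)^pg(x')^p\,dx\,dx'$.

\begin{lemma}\label{prof}
(1) If $B_n(x,x')$ is uniformly bounded and $B_n(T_n^jx,T_n^jx')\to B^j(x,x')$ a.e. for all $j$, then $\int B_n\,d\nu_{g_n}\to\sum_j\int B^j\,d\nu_{\phi^j}$.

(2) If $A_n\ge0$ are symmetric matrix fields and $A_n\circ T_n^j\to A^j$ locally uniformly for $j\in\mathcal J$, then $\liminf\int A_n\nabla g_n\cdot\nabla g_n\ge\sum_{j\in\mathcal J}\int A^j\nabla\phi^j\cdot\nabla\phi^j$.
\end{lemma}

\begin{proof}
(1) The difference $g_n^p-\sum_{j\le J}(\phi_n^j)^p$ is small in $L^{2N/(N+\alpha)}$ for large $J$ and then large $n$. For $i\ne j$ we have $\int(I_\alpha*(\phi_n^i)^p)(\phi_n^j)^p\to0$ by orthogonality. The diagonal terms converge by dominated convergence.

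(2) We may take $\mathcal J$ finite. Remove from $B(x_n^j,L\sigma_n^j)$ the balls $B(x_n^i,L\sigma_n^i)$ with $\sigma_n^i/\sigma_n^j\to0$. The resulting sets are disjoint for large $n$, and after rescaling by $T_n^j$ they converge in measure to $B(0,L)$. Apply weak lower semicontinuity on each set and let $L\to\infty$.
\end{proof}

The last lemma summarizes what we need from \cite{Li}. The constant $\rho_0>0$ is the one defined there.

\begin{lemma}\label{fiber}
Let $\mu>0$ and $0<\|v\|_2^2\le a\le a_0$. Then $0<c_a<m_a+E_*$. The function $\Psi_v$ decreases on $(0,\tau_v^+)$, increases on $(\tau_v^+,\tau_v^-)$ and decreases afterwards, and $\tau_v^-$ is continuous in $v$. Moreover
\[
\Psi_v(\tau_v^-)\ge c_a,\qquad\Psi_v(\tau_v^+)\ge m_a,\qquad(\tau_v^+)^2\|\nabla v\|_2^2<\rho_0,
\]
and $E(v)\ge0$ if $\|\nabla v\|_2^2=\rho_0$.
\end{lemma}

\begin{proof}
For $\|v\|_2^2=a$ this is \cite[Theorem 1.5, Lemmas 3.3 and 3.4]{Li}, where $m_a$ is the infimum of $E$ on $S_a\cap\{\|\nabla v\|_2^2<\rho_0\}$. For a smaller mass only the two lower bounds need comment. Choose $\theta<1$ with $\tilde v=\theta^{\frac{N-2}2}v(\theta\,\cdot)\in S_a$. This dilation preserves $\|\nabla v\|_2$ and $D(v)$ and increases $\|v\|_q$. Hence $\Psi_v\ge\Psi_{\tilde v}$, and both bounds follow.
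\end{proof}

\section{Positivity of directional virial functionals}

For $\delta>0$ let
\[
\W_\delta=\{v\in\dot H^1:\|\nabla v\|_2^2\le K_*,\ E_0(v)\le E_*-\delta\}.
\]
By the definition of $S_\alpha$,
\begin{equation}\label{barrier}
E_0(v)\ge\tfrac{p-1}{2p}\|\nabla v\|_2^2\qquad\text{whenever }\|\nabla v\|_2^2\le K_* .
\end{equation}
The set $\W_\delta$ is weakly closed. Indeed, if $v_n\in\W_\delta$ and $v_n\rightharpoonup v$, then $E_0(v_n)=E_0(v)+E_0(v_n-v)+o(1)$ and $\|\nabla(v_n-v)\|_2^2\le K_*+o(1)$, so that $\liminf E_0(v_n-v)\ge0$.

For a $C^1$ vector field $X$ with bounded derivative and $0\le g\in\dot H^1$, define
\begin{gather*}
B_X(x,x')=\frac1p\Big[(p-2)\dv X(x)+(N-\alpha)\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}\Big],\\
\mathcal N_X(g)=\int B_X\,d\nu_g,\qquad Q_X(g)=2\int DX\nabla g\cdot\nabla g-\mathcal N_X(g).
\end{gather*}
If $X(x)=Ax$ we write $B_A$, $\mathcal N_A$, $Q_A$. Since $s<1$, the mean of $\langle\cdot\rangle_r^{-s}$ over the segment $[x,x']$ is at most $C\max(\langle x\rangle_r,\langle x'\rangle_r)^{-s}$. Therefore
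\begin{equation}\label{kernel}
|DX|\le\langle\cdot\rangle_r^{-s}\quad\Longrightarrow\quad|B_X(x,x')|\lesssim\langle x\rangle_r^{-s}.
\end{equation}

Let $\K$ be the convex cone generated by the matrices $\Id-e\otimes e$, $|e|=1$. It is the image of the nonnegative symmetric matrices under $B\mapsto(\operatorname{tr}B)\Id-B$. So it is closed and contains $\Id$.

\begin{lemma}\label{dir}
If $0\le g\in\W_\delta$ and $A\in\K$, then $Q_A(g)\ge\frac{4\delta}{K_*}\int A\nabla g\cdot\nabla g$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$ and, by linearity and rotation, $A=\Id-e_N\otimes e_N$. Write $x=(\bar x,x_N)$, $g^\tau=\tau^{\frac{N-1}4}g(\sqrt\tau\,\bar x,x_N)$ and $\beta=\int A\nabla g\cdot\nabla g>0$. Then $\|\nabla g^\tau\|_2^2=\|\nabla g\|_2^2+(\tau-1)\beta$, and a change of variables in $D(g^\tau)$ gives
\[
Q_A(g)=4\frac d{d\tau}E_0(g^\tau)\Big|_{\tau=1}.
\]
On the Fourier side,
\[
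D(g^\tau)=c\int|\widehat{g^p}(\xi)|^2\varphi_\xi(\tau)\,d\xi,\qquad\varphi_\xi(\tau)=\tau^{l}(\tau|\bar\xi|^2+\xi_N^2)^{-\alpha/2},
\]
with $l=\frac{(N-1)(p-1)}2\ge1+\frac\alpha2$. Put $y=\tau|\bar\xi|^2/(\tau|\bar\xi|^2+\xi_N^2)\in[0,1]$ and $n=l-\frac\alpha2y$. Then $n-1\ge\frac\alpha2(1-y)$, so
\[
\tau^2\varphi_\xi''/\varphi_\xi=n(n-1)-\tfrac\alpha2y(1-y)\ge0 .
\]
Thus $\tau\mapsto E_0(g^\tau)$ is concave. Choose $\tau\ge1$ with $\|\nabla g^\tau\|_2^2=K_*$. By \eqref{barrier},
\[
E_*\le E_0(g^\tau)\le E_*-\delta+\tfrac14(\tau-1)Q_A(g).
\]
Since $(\tau-1)\beta\le K_*$, the lemma follows.
\end{proof}

Our Morawetz field is $b_r(x)=x\langle x\rangle_r^{-s}$. Direct computation gives
\begin{equation}\label{Db}
Db_r=\langle x\rangle_r^{-s}\Big(\Id-s\frac{x\otimes x}{\langle x\rangle_r^2}\Big)\in\K,\qquad Db_r\ge(1-s)\langle x\rangle_r^{-s}\Id,
\end{equation}
and
\begin{equation}\label{bilap}
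-\Delta\dv b_r=\frac{s(N-s)(N-2-s)}{\langle x\rangle_r^{s+2}}+\frac{2s(s+2)(N-2-s)r^2}{\langle x\rangle_r^{s+4}}+\frac{s(s+2)(s+4)r^4}{\langle x\rangle_r^{s+6}} .
\end{equation}

\begin{lemma}\label{loc}
There is $\eta_0=\eta_0(N,\alpha,\delta)>0$ such that $Q_{b_r}(g)\ge0$ whenever $r>0$, $0\le g\in\W_\delta$ and $\m_g(\sigma)\le\eta_0\sigma^2$ for all $\sigma\ge r$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$ and write $b=b_1$. If the lemma fails, there are $0\le g_n\in\W_\delta$ with $\m_{g_n}(\sigma)\le\sigma^2/n$ for $\sigma\ge1$, and numbers $\kappa_n>0$, such that
\[
\kappa_n\int Db\nabla g_n\cdot\nabla g_n=1,\qquad\kappa_n\mathcal N_b(g_n)>2 .
\]
Let $w_n=\kappa_n\langle x\rangle^{-s}$. By \eqref{Db} and \eqref{Hardy}, the functions $G_n=(w_n^{1/2}g_n)^p$ are bounded in $L^{2N/(N+\alpha)}$. We claim that
\begin{equation}\label{ui}
\int w_n(x)^{1+\theta}\,d\nu_{g_n}\lesssim1\qquad\text{for some }\theta>0 .
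\end{equation}
If $p>2$, take $1+\theta=p/2$ and apply Lemma \ref{HLS} (2) with $\beta=0$ to $G_n$ and $g_n^p$. If $p\le2$, take $1+\theta=p$. The integral is then at most
\[
\iint I_\alpha(x-x')\big(1+(|x'|/|x|)^{sp/2}\big)G_n(x)G_n(x'),
\]
and Lemma \ref{HLS} (2) applies because $N-\alpha\ge4$. This proves \eqref{ui}.

For $L>0$ let $B_n=\kappa_nB_b(x,x')\chi(w_n(x)/L)$. By \eqref{kernel} and \eqref{ui}, $|B_n|\lesssim L$ and
\[
2\le CL^{-\theta}+\int B_n\,d\nu_{g_n}.
\]
Take a profile decomposition of $g_n$. Every $\phi^j$ lies in $\W_\delta$. The hypothesis on $\m_{g_n}$ forces $\sigma_n^j\to0$, since otherwise $\phi^j$ would vanish on every ball. We may assume $w_n(x_n^j)\to w^j\in[0,\infty]$. The functions $\log\langle x\rangle$ and $\langle x\rangle^sDb$ are uniformly continuous. Hence, if $w^j<\infty$, then $\kappa_nDb\circ T_n^j$ converges locally uniformly to a constant matrix $A^j\in\K$, and the limit kernel is $B^j=\chi(w^j/L)B_{A^j}$. If $w^j=\infty$, then $B^j=0$.

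Put $c=4\delta/K_*$, which is less than $2$ because $\W_\delta\neq\emptyset$. Lemmas \ref{prof} and \ref{dir} give
\[
2\le CL^{-\theta}+(2-c)\sum_{w^j<\infty}\int A^j\nabla\phi^j\cdot\nabla\phi^j\le CL^{-\theta}+2-c .
\]
This is false for large $L$.
\end{proof}

\section{Approximate solutions and their blow-up limits}

From now on $\psi_0\ne0$ is a fixed datum as in Theorem \ref{T1} (if $\mu=0$) or Theorem \ref{T2} (if $\mu>0$). For $0<k\le\infty$ and $l>1$ let
\[
h_k(f)=\frac f{1+f/k},\qquad\Phi_{l,k}(z)=\frac{|z|^{l-2}z}{(1+|z|/k)^{l+1}},\qquad F_k(v)=\big(I_\alpha*h_k(|v|)^p\big)\Phi_{p,k}(v).
\]
For $k=0$ all three are defined to be zero. Uniformly in $k$, we have $0\le h_k'\le1$, $|\Phi_{l,k}(z)|\le|z|^{l-1}$ and $|D\Phi_{l,k}(z)|\lesssim|z|^{l-2}$. The truncated equation
\begin{equation}\label{trunc}
i\partial_t\psi+\Delta\psi+F_k(\psi)+\mu\Phi_{q,k}(\psi)=0
\end{equation}
has the energy
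\[
E^k(v)=\tfrac12\|\nabla v\|_2^2-\tfrac1{2p}D(h_k(|v|))-\tfrac\mu q\|h_k(|v|)\|_q^q\ \ge\ \max\{E(v),E(h_k(|v|))\}.
\]
Note that $h_k(|\psi_0|)\to|\psi_0|$ in $H^1$ and $E^k(\psi_0)\to E(\psi_0)$ as $k\to\infty$.

\begin{lemma}\label{approx}
There are $k_0,\delta,C_0>0$ such that, for $k_0\le k<\infty$, equation \eqref{trunc} has a global weak solution $\psi_k$ with $\psi_k(0)=\psi_0$ and the following properties.

(1) $\|\psi_k(t)\|_2=\|\psi_0\|_2$, $E^k(\psi_k(t))\le E^k(\psi_0)$ and $\|\nabla\psi_k(t)\|_2\le C_0$.

(2) If $\sigma_n>0$ and $\mu\sigma_n\to0$, then for any $k_n,t_n,x_n$, every weak limit in $\dot H^1$ of $\sigma_n^{\frac{N-2}2}h_{k_n}(|\psi_{k_n}(t_n,x_n+\sigma_n\cdot)|)$ lies in $\W_\delta$.

(3) If $\mu>0$, $E(\psi_0)<0$ and $\|\nabla\psi_0\|_2^2<\rho_0$, then $\|\nabla\psi_k(t)\|_2^2\le\rho_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Galerkin solutions.} Take increasing finite-dimensional subspaces of $H^1$ which contain $\psi_0$ and have dense union. Since $E^k\in C^1(H^1)$, Peano's theorem gives global $C^1$ solutions $z(t)$ of the projected equations with $z(0)=\psi_0$. They conserve the mass and $E^k$.

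If $\mu=0$, choose $\delta$ and $k_0$ with $E^k(\psi_0)\le E_*-\delta$. By \eqref{barrier} and continuity, $\|\nabla z(t)\|_2^2<K_*$ for all $t$.

If $\mu>0$, fix $\ell$ with $\max\{0,E(\psi_0)\}<\ell<c_a$, and let
\[
\mathcal B=\Big\{v\in H^1:\|v\|_2^2\le a,\ \sup_{0<\tau\le1}\Psi_v(\tau)\le\ell\Big\}.
\]
By Lemma \ref{fiber}, a nonzero $v$ of mass at most $a$ lies in $\mathcal B$ if and only if $E(v)\le\ell$ and $\tau_v^->1$. Also $\tau_v^-\ne1$ whenever $E(v)\le\ell$. The set $\mathcal B$ is bounded in $H^1$. Indeed, either $\tau_v^+\ge1$ and $\|\nabla v\|_2^2<\rho_0$, or $\Psi_v'(1)>0$. In the latter case $D(v)\le\|\nabla v\|_2^2$, and the Gagliardo--Nirenberg inequality bounds $\|\nabla v\|_2$ because $q<2+\frac4N$.

Now $\psi_0\in\mathcal B$, and $|\psi_0|\in\mathcal B$ because $\Psi_{|\psi_0|}\le\Psi_{\psi_0}$. For large $k$ we thus have $E^k(\psi_0)\le\ell$ and $\tau^-_{h_k(|\psi_0|)}>1$. The paths $z(t)$ and $h_k(|z(t)|)$ are continuous in $H^1$ and satisfy $E\le\ell$, so both stay in $\mathcal B$. In the situation of (3), $E(z(t))<0$ for large $k$, so $\|\nabla z(t)\|_2^2$ never reaches $\rho_0$.

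\textbf{Step 2. The limit.} By the Arzel\`a--Ascoli and Rellich theorems, a sequence of Galerkin solutions converges weakly in $H^1$, for every $t$, to a weak solution $\psi_k$. It conserves the mass, since $\psi_k\in L^\infty H^1$ and $\partial_t\psi_k\in L^\infty H^{-1}$. So the convergence is strong in $L^2$. As $h_k$ is bounded and Lipschitz, $h_k(|z(t)|)\to h_k(|\psi_k(t)|)$ in $L^2\cap L^{2^*}$. This gives (1) and (3). It also shows that $h_k(|\psi_k(t)|)$ lies in $\W_\delta$ if $\mu=0$, and in $\mathcal B$ if $\mu>0$. For $\mu=0$, (2) follows because $\W_\delta$ is weakly closed and invariant under the rescaling.

\textbf{Step 3. Proof of (2) for $\mu>0$.} Let $g_n\in\mathcal B$, $\sigma_n\to0$ and $\sigma_n^{\frac{N-2}2}g_n(x_n+\sigma_n\cdot)\rightharpoonup\phi\ne0$. Choose $\phi_n\in C_c^\infty$ with $\phi_n\to\phi$ in $\dot H^1$ and $\sigma_n\|\phi_n\|_2\to0$. Set
\[
v_n=\lambda_n\big(g_n-\sigma_n^{-\frac{N-2}2}\phi_n((\cdot-x_n)/\sigma_n)\big),
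\]
where $\lambda_n\to1$ is chosen so that $\|v_n\|_2^2\le a$. The subtracted term tends to zero in $L^2\cap L^q$. By the Brezis--Lieb property,
\[
E_0(\tau\phi)+\Psi_{v_n}(\tau)=\Psi_{g_n}(\tau)+o(1)\le\ell+o(1)\qquad\text{uniformly for }0<\tau\le1 .
\]
Let $\tau_0=\min\{1,K_*^{1/2}/\|\nabla\phi\|_2\}$. On $(0,\tau_0]$ we have $E_0(\tau\phi)\ge0$, hence $\Psi_{v_n}<c_a$ for large $n$. By Lemma \ref{fiber}, $\Psi_{v_n}(\tau_0)\ge m_a$. Therefore $E_0(\tau_0\phi)\le\ell-m_a<E_*$. By \eqref{barrier}, $\tau_0=1$, and $\phi\in\W_\delta$ with $\delta=E_*+m_a-\ell$.
\end{proof}

The \emph{rescaling} of a function $v$ at $(t_0,\sigma,x_0)$ is $\sigma^{\frac{N-2}2}v(t_0+\sigma^2t,x_0+\sigma x)$. A rescaling of $\psi_k$ solves \eqref{trunc} with $k$ and $\mu$ replaced by
\begin{equation}\label{mun}
\sigma^{\frac{N-2}2}k\quad\text{and}\quad\mu\sigma^{2-\beta_q},\qquad\beta_q:=\tfrac{(N-2)(q-2)}2\in(0,2).
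\end{equation}

\begin{definition}
Let $u_n$ be the rescaling of $\psi_{k_n}$ at $(t_n,\sigma_n,x_n)$, where $\mu\sigma_n\to0$. If $u_n\to u$ in $C_{\rm loc}(\R;L^2_{\rm loc})$ and $k_n':=\sigma_n^{\frac{N-2}2}k_n\to k\in[0,\infty]$, we call $u$ a blow-up limit, with parameter $k$.
\end{definition}

Every such sequence has a convergent subsequence, because $u_n$ is bounded in $L^\infty\dot H^1$ and $\partial_tu_n$ is locally bounded in $L^\infty H^{-1}$. For each $t$, $\Phi_{p,k_n'}(u_n)$ converges strongly in $L^{2N/(N+\alpha)}_{\rm loc}$, and $I_\alpha*h_{k_n'}(|u_n|)^p$ converges weakly in $L^{2N/(N-\alpha)}$. So a blow-up limit is weakly continuous in $\dot H^1$ and satisfies
\[
i\partial_tu+\Delta u+F_k(u)=0,\qquad\|\nabla u(t)\|_2\le C_0,\qquad g(t):=h_k(|u(t)|)\in\W_\delta .
\]
By a diagonal argument, limits of rescalings of a blow-up limit are again blow-up limits.

We write $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla u)=\rho\xi$, with $\xi=0$ where $u=0$.

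\begin{lemma}\label{mass}
Let $u$ be a blow-up limit or one of the $\psi_k$. Then $\partial_t\rho+2\dv j=0$ and
\begin{equation}\label{lm}
\m_{u(t)}(R)^{1/2}\le\m_{u(t')}(2R)^{1/2}+C|t-t'|/R .
\end{equation}
In particular:

(1) If $u(t')=0$ for some $t'$, then $u\equiv0$.

(2) Let $u_n$ be such solutions with a common value at $t=0$. If $\m_{u_n(t_n)}(\sigma_n)\ge\epsilon\sigma_n^2$ with $\epsilon>0$, and $|t_n|+|\log\sigma_n|\to\infty$, then $|t_n|/\sigma_n^2\to\infty$.
\end{lemma}

\begin{proof}
The continuity equation holds because, locally, $u\in L^\infty H^1$ and $\partial_tu\in L^\infty H^{-1}$, and because $\bar u$ times the nonlinearity is real. It shows that $\|\chi((\cdot-x)/R)u(t)\|_2$ is Lipschitz in $t$ with constant $CC_0/R$. This is \eqref{lm}, and (1) follows by letting $R\to\infty$.

For (2), suppose $|t_n|\le C\sigma_n^2$ along a subsequence. Then $|\log\sigma_n|\to\infty$. Lemma \ref{basic} and \eqref{lm} with $t'=0$, $R=L\sigma_n$ give $\epsilon^{1/2}\le o(1)+C/L$. This is false for large $L$.
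\end{proof}

A blow-up limit is too rough for the local momentum identity, but an inequality survives. Let $\omega(X)=\sup_x\operatorname{dist}(DX(x),\K)$.

\begin{lemma}\label{mom}
Let $u$ be a blow-up limit. Let $X(t,x)$ be a compactly supported vector field which is Lipschitz in $t$ with values in $C^3$. Then
\[
-\iint\partial_tX\cdot j\ \ge\ \int\Big[2\int\rho\,DX\xi\cdot\xi+Q_X(g)-\frac12\int\rho\,\Delta\dv X-C\omega(X(t))\Big]dt .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The identity for $u_n$.} Let $g_n=h_{k_n'}(|u_n|)$ and $U_n=I_\alpha*g_n^p$. Since $k_n'<\infty$, the functions $g_n$ and $U_n$ are bounded, and the whole nonlinearity $F$ of $u_n$ lies in $L^\infty L^2$. Mollifying in $x$ therefore justifies the usual identity: $-\iint\partial_tX\cdot j_n$ is the time integral of
\[
2\operatorname{Re}\int DX\nabla u_n\cdot\nabla\bar u_n-\frac12\int\rho_n\Delta\dv X-\operatorname{Re}\int\bar F\,(2X\cdot\nabla u_n+u_n\dv X).
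\]
The local part of $F$ contributes $O(\mu\sigma_n^{2-\beta_q}\int g_n^q|\dv X|)=o(1)$. The nonlocal part satisfies
\[
\operatorname{Re}(\overline{F_{k_n'}(u_n)}\nabla u_n)=\tfrac1pU_n\nabla g_n^p,\qquad\overline{F_{k_n'}(u_n)}u_n=\vartheta_nU_ng_n^p,\qquad\vartheta_n=(1+|u_n|/k_n')^{-1}\le1 .
\]
Differentiating $D(g_n\circ(\mathrm{id}+\epsilon X))$ at $\epsilon=0$, directly and after a change of variables, gives
\[
2\int U_nX\cdot\nabla g_n^p=-2\int U_ng_n^p\dv X+(N-\alpha)\int\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}\,d\nu_{g_n}.
\]
So the nonlocal part contributes $-\mathcal N_X(g_n)+\int(1-\vartheta_n)U_ng_n^p\dv X$.

\textbf{Step 2. The limit.} All the integrands are bounded uniformly in $n$ and $t$, and $j_n\rightharpoonup j$ locally. By Fatou's lemma it suffices to bound the lower limit at a fixed $t$. Let $A(x)$ be the point of $\K$ nearest to $DX(x)$. It is continuous and compactly supported, and $|DX-A|\le\omega:=\omega(X(t))$. Since $A\ge0$, we have $\int(1-\vartheta_n)U_ng_n^p\dv X\ge-C\omega$, and
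\[
\operatorname{Re}\int DX\nabla u_n\cdot\nabla\bar u_n\ge\int\rho_nA\xi_n\cdot\xi_n+\int A\nabla g_n\cdot\nabla g_n-C\omega .
\]
The fields $\rho_n^{1/2}\xi_n$ are bounded in $L^2$, and any weak limit equals $\rho^{1/2}\xi$ on $\{\rho>0\}$. Hence the first integral on the right has lower limit at least $\int\rho A\xi\cdot\xi$.

Take a profile decomposition of $g_n\rightharpoonup g$, in which $g$, if nonzero, is the profile with parameters $(0,1)$. For the other profiles, either $\sigma_n^j\to0$ and $x_n^j\to x^j\in\R^N$, or the rescaled kernel $B_X$ tends to $0$ a.e. Those of the first kind lie in $\W_\delta$ by Lemma \ref{approx} (2). Summing over them, Lemma \ref{prof} gives
\begin{multline*}
\liminf\Big[2\int A\nabla g_n\cdot\nabla g_n-\mathcal N_X(g_n)\Big]\\
\ge2\int A\nabla g\cdot\nabla g-\mathcal N_X(g)+\sum_j\Big[Q_{A(x^j)}(\phi^j)-C\omega\|\nabla\phi^j\|_2^2\Big].
\end{multline*}
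By Lemma \ref{dir}, the sum is at least $-C\omega$. Replacing $A$ by $DX$ in the remaining terms costs another $C\omega$.
\end{proof}

\section{Decay of non-radiative solutions}

\begin{definition}
A blow-up limit $u$ is non-radiative in the past (in the future) if $e^{-it\Delta}u(t)\rightharpoonup0$ in $\dot H^1$ as $t\to-\infty$ (as $t\to+\infty$).
\end{definition}

With $F(t)=F_k(u(t))$, the Duhamel formula then gives, respectively,
\begin{equation}\label{duh}
u(t)=i\int_0^\infty e^{i\tau\Delta}F(t-\tau)\,d\tau,\qquad u(t)=-i\int_0^\infty e^{-i\tau\Delta}F(t+\tau)\,d\tau,
\end{equation}
as weak limits in $\dot H^1$. The bound $\|F\|_{[2]}\lesssim1$ only yields the non-integrable decay $\tau^{-1}$. The next lemma gains a little from the H\"older continuity of $F_k$. For a small $\epsilon>0$, define the scale-invariant quantities
\[
e_M(v)=M^\epsilon\|P_Mv\|_{[\epsilon]},\qquad\bar e_M(v)=\sum_{M'}\min\Big\{\frac M{M'},\frac{M'}M\Big\}^\epsilon e_{M'}(v).
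\]
Both are bounded by $C\|\nabla v\|_2$.

\begin{lemma}\label{gain}
If $\epsilon=\epsilon(N,\alpha)>0$ is small enough, then for $\|\nabla v\|_2\le C_0$ and $0\le k\le\infty$,
\[
\|e^{i\tau\Delta}P_1F_k(v)\|_{[-6p\epsilon]}\lesssim\langle\tau\rangle^{-1-\epsilon}\,\bar e_1(v)^p .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\min\{1,p-1\}$ and $\theta=4p\epsilon/\gamma$. For $y\in\R^N$ put $\delta_yv=v(\cdot+y)-v$, $d=|\delta_yv|$ and $H=|v|+|v(\cdot+y)|$. Then $\|d\|_{[\theta]}\le\|d\|_2^\theta\|d\|_{2^*}^{1-\theta}\lesssim|y|^\theta$, and
\[
|\delta_yF_k(v)|\lesssim(I_\alpha*H^p)H^{p-1-\gamma}d^\gamma+H^{p-1}I_\alpha*(H^{p-\gamma}d^\gamma).
\]
Splitting $v$ at frequency $1$ and using Bernstein's inequality, we get $H\le H_1+H_2$ with $\|H_1\|_{[-\epsilon]}+\|H_2\|_{[\epsilon]}\lesssim\bar e_1(v)$. By Lemma \ref{HLS} (1), $\delta_yF_k(v)$ is a sum of boundedly many functions $F_i$ with
\[
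\|F_i\|_{[2+\kappa_i]}\lesssim|y|^{\gamma\theta}\bar e_1(v)^{2p-1-\gamma}\lesssim|y|^{\gamma\theta}\bar e_1(v)^p,\qquad|\kappa_i-4p\epsilon|\le2p\epsilon .
\]
The kernel $\varphi$ of $P_1$ is even and has mean zero, so $P_1F_k(v)=\int\varphi(y)\tilde P\delta_yF_k(v)\,dy$, where $\tilde P$ is a fattened projection. By the Bernstein and dispersive inequalities,
\[
\|e^{i\tau\Delta}\tilde PF_i\|_{[-6p\epsilon]}\lesssim\langle\tau\rangle^{-1-\kappa_i}\|F_i\|_{[2+\kappa_i]}.
\]
Integration in $y$ finishes the proof.
\end{proof}

We fix $\epsilon$ so small that in addition $\varpi:=\frac{1+6p\epsilon}{1-\epsilon}<p$ and $\epsilon\varpi<1$.

\begin{lemma}\label{nonrad}
(1) Let $u$ be the blow-up limit along $(k_n,t_n,\sigma_n,x_n)$. If $t_n/\sigma_n^2\to+\infty$ and $\mu t_n$ is bounded, then $u$ is non-radiative in the past.

(2) Let $v$ be a blow-up limit which is non-radiative in the past. Let $u$ be a limit of rescalings of $v$ at $(t_n,\sigma_n,x_n)$ with $t_n/\sigma_n^2\to-\infty$. Then $u$ is non-radiative in both directions.
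\end{lemma}

\begin{proof}
It suffices to test against functions $\phi$ with $\hat\phi\in C_c^\infty(\R^N\setminus\{0\})$. Let $u_n$ be the rescalings and $T_n=-t_n/\sigma_n^2$. In both cases $u_n(T_n)$ is a critical dilate and translate of a fixed function of $\dot H^1$, and $|T_n|\to\infty$. For a Schwartz function, the Laplacian of such a dilate has a fixed $[2]$ norm, while $\|e^{iT_n\Delta}\Delta^{-1}\phi\|_{[0]}\to0$. By density,
\[
\langle e^{-iT_n\Delta}u_n(T_n),\phi\rangle\to0 .
\]
By Lemma \ref{gain} and scaling, $|\langle F_k(f),e^{i\tau\Delta}\phi\rangle|\lesssim_\phi\langle\tau\rangle^{-1-\epsilon}$ for all $k$ and all $\|\nabla f\|_2\le C_0$.

In case (1) there is also the local term. We have $\|\nabla\Phi_{q,k}(f)\|_{[1+\beta_q]}\lesssim1$, and $\phi$ is the divergence of a Schwartz field. By \eqref{mun}, its total contribution to the Duhamel formula is at most
\[
C_\phi\,\mu\sigma_n^{2-\beta_q}\int_0^{|T_n|}\langle\tau\rangle^{-\beta_q}d\tau .
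\]
This tends to zero, since for $\mu>0$ we have $\sigma_n\to0$ and $|T_n|\lesssim\sigma_n^{-2}$.

Use the Duhamel formula between $T_n$ and a fixed $t$ of the same sign, and let $n\to\infty$. We obtain $|\langle e^{-it\Delta}u(t),\phi\rangle|\lesssim_\phi\langle t\rangle^{-\epsilon}$. This proves (1), and the statement about the future in (2). In (2), each $u_n$ is non-radiative in the past, so it satisfies the same bound for $t<0$, uniformly in $n$. The bound passes to the limit.
\end{proof}

\begin{proposition}\label{decay}
There is $\eta\in(0,\eta_0]$ such that the following holds for every blow-up limit $u$ which is non-radiative in the past.

(1) If $\m_{u(t)}(\sigma)\le\eta\sigma^2$ for all $\sigma>0$ and all $t\le t_0$, then $u\equiv0$.

(2) Suppose that $u$ is also non-radiative in the future. Let $r\not\equiv0$ be a bounded continuous nonnegative function with $\m_{u(t)}(\sigma)\le\eta\sigma^2$ for all $\sigma>r(t)$, and let $\Lambda=\M r$. Then
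\[
\m_{u(t)}(R)\lesssim R^{1-\frac2N}\Lambda(t)^{1+\frac2N}\qquad\text{for all }R>0,\ t\in\R .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A small gain.} Write $e_M(t)=e_M(u(t))$, and similarly $\bar e_M(t)$. By H\"older's inequality,
\[
\|P_1u\|_{[\epsilon]}\le\|P_1u\|_2^{1-1/\varpi}\|P_1u\|_{[-6p\epsilon]}^{1/\varpi}.
\]
So \eqref{duh}, Lemma \ref{gain} and scaling give
\begin{equation}\label{rec}
e_M(t)^\varpi\lesssim\int_0^\infty M^2\langle M^2\tau\rangle^{-1-\epsilon}\,\bar e_M(t-\tau)^p\,d\tau\lesssim\M(\bar e_M^{\,p})(t).
\end{equation}
If $\m_{u(t)}(1/M)\le\eta M^{-2}$, then \eqref{GMO} and interpolation with $L^2$ give $e_M(t)\lesssim\eta':=\eta^{(1-\epsilon)/N}$.

In case (1), the number $Z=\sup_{M,\,t\le t_0}e_M(t)$ thus satisfies $Z\lesssim\eta'$ and $Z^\varpi\lesssim Z^p$. For small $\eta$ we get $Z=0$, and Lemma \ref{mass} (1) applies.

In case (2), $\bar e_M\lesssim\eta'+\min\{1,Mr\}^\epsilon$. For $\theta>0$ let
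\[
\Omega_M(t)=(M\Lambda(t))^{\epsilon/2}+\theta,\qquad Z=\sup_{M,t}e_M(t)/\Omega_M(t)<\infty .
\]
Then also $\bar e_M\lesssim Z\Omega_M$. We distinguish which of $\eta'$ and $\min\{1,Mr\}^\epsilon$ is larger, and use $r\le\Lambda$. This gives
\[
\bar e_M^{\,p}\lesssim\big(\eta'^{\,p-\varpi}Z^\varpi+1\big)\Omega_M^\varpi .
\]
By \eqref{A1}, $\M(\Omega_M^\varpi)\lesssim\Omega_M^\varpi$ uniformly in $\theta$. So \eqref{rec} yields $Z^\varpi\le C\eta'^{\,p-\varpi}Z^\varpi+C$, and $Z\lesssim1$ for small $\eta$. Letting $\theta\to0$, we get $e_M\lesssim\min\{1,M\Lambda\}^{\epsilon/2}$. For $\zeta\le\epsilon$ we have $\|P_Mu\|_{[\zeta]}\lesssim M^{-\zeta}e_M$. Summing in $M$ gives
\begin{equation}\label{Lb}
\|u(t)\|_{[\zeta]}\lesssim\Lambda(t)^\zeta
\end{equation}
for $0<\zeta<\epsilon/2$.

\textbf{Step 2. Estimate \eqref{Lb} holds for $\zeta=\zeta_*$.} For $\zeta\le1$ and $-\zeta\le\kappa\le\frac{N-2}N(1-\zeta)$, we have
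\begin{equation}\label{block}
\Big\|\int_T^{2T}e^{i\tau\Delta}f(\tau)\,d\tau\Big\|_{[\zeta]}\lesssim T^{\frac{\zeta-\kappa}2}\Big(\frac1T\int_T^{2T}\|f(\tau)\|_{[2+\kappa]}^2\,d\tau\Big)^{1/2}.
\end{equation}
Indeed, the pairs $(\zeta,\kappa)$ form the triangle with vertices $(1,-1)$, $(1,0)$ and $(1-\frac N2,\frac N2-1)$. At these vertices \eqref{block} follows from unitarity, the endpoint Strichartz estimate and the dispersive estimate, respectively. Complex interpolation gives the rest.

Let $0<\zeta\le\zeta_*$ and assume \eqref{Lb} with $\frac{N-2}N\zeta$ in place of $\zeta$. Put $\kappa=\frac{N+2}N\zeta$. Then $\zeta<\kappa<\frac12$, and $(\zeta,\kappa)$ lies in the triangle. By \eqref{size}, $\|F\|_{[2+\kappa]}\lesssim\Lambda^\kappa$ and $\|F\|_{[2]}\lesssim1$. Split the first integral in \eqref{duh} into dyadic blocks. By \eqref{block} and \eqref{A1}, the block $[T,2T]$ has $[\zeta]$ norm at most
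\[
C\min\big\{T^{\zeta/2},\ T^{(\zeta-\kappa)/2}\Lambda(t)^\kappa\big\}.
\]
The sum over $T$ is $O(\Lambda(t)^\zeta)$. After finitely many iterations we reach $\zeta_*$. By \eqref{size} again,
\begin{equation}\label{Fb}
\|F(t)\|_{[1+\beta]}\lesssim\Lambda(t)^{\beta-1},\qquad\beta:=\frac32+\frac1N<2\le\frac N2 .
\end{equation}

\textbf{Step 3. The local mass.} Let $G(x)=e^{-|x-x_0|^2/R^2}$ and $\tau,\tau'>0$. The kernel of $e^{i\tau'\Delta}Ge^{i\tau\Delta}$ is a Gaussian integral, of modulus at most
\[
C(\tau\tau')^{-N/2}\big|R^{-2}-\tfrac i4(\tau^{-1}+\tau'^{-1})\big|^{-N/2}\lesssim(\tau+\tau'+2\tau\tau'/R^2)^{-N/2}.
\]
The operator is also bounded on $L^2$. Moreover
\[
\tau+\tau'+2\tau\tau'/R^2=\tau(1+\tau'/R^2)+\tau'(1+\tau/R^2).
\]
By interpolation and the arithmetic-geometric mean inequality, its norm from $[1+\beta]$ to $[1-\beta]$ is at most $C\varphi(\tau)\varphi(\tau')$, where $\varphi(\tau)=(\tau(1+\tau/R^2))^{-\beta/2}$. The function $\varphi$ is decreasing, and $\int_0^\infty\varphi=CR^{2-\beta}$ because $1<\beta<2$.

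Insert the two formulas \eqref{duh} into the two factors of $\int Gu\bar u$. This is done first with the integrals restricted to compact subintervals of $(0,\infty)$, and then by taking the two weak limits successively. By \eqref{Fb} and \eqref{A1},
\[
\int G|u(t)|^2\lesssim\big(R^{2-\beta}\M(\Lambda^{\beta-1})(t)\big)^2\lesssim R^{4-2\beta}\Lambda(t)^{2\beta-2}.
\]
This is the claim.
\end{proof}

\section{A Liouville theorem}

\begin{theorem}\label{liou}
A blow-up limit which is non-radiative in the past vanishes identically.
\end{theorem}

\begin{proof}
Suppose that $v\not\equiv0$ is such a limit. For any blow-up limit $u$ let
\[
\mathcal C(u)=\{(t,\sigma):\m_{u(t)}(\sigma)>\eta\sigma^2\}.
\]

\textbf{Step 1. Reduction to bounded scales.} By Proposition \ref{decay} (1), $\mathcal C(v)$ contains points with arbitrarily negative $t$. By Lemma \ref{mass} (2), for each $n$ there is $C_n$ such that $n\sigma^2\le|t|/4+C_n$ on $\mathcal C(v)$. Take a point of $\mathcal C(v)$ with a very negative time $t^*$. The supremum $S$ of $\sigma^2-|t-t^*|/n$ over $\mathcal C(v)$ is positive and finite. Choose $(t_n,\sigma_n)\in\mathcal C(v)$ where this quantity is at least $S/2$. Then
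\begin{equation}\label{pick}
\sigma^2\le2\sigma_n^2+|t-t_n|/n\qquad\text{on }\mathcal C(v).
\end{equation}
Also $|t_n-t^*|\le n\sigma_n^2\le|t_n|/4+C_n$. So $t_n\le-n$ if $t^*$ is negative enough, and Lemma \ref{mass} (2) gives $t_n/\sigma_n^2\to-\infty$.

Choose $x_n$ with $\int_{B(x_n,\sigma_n)}|v(t_n)|^2\ge\eta\sigma_n^2$, and let $u$ be a limit of the rescalings of $v$ at $(t_n,\sigma_n,x_n)$. Then $u\not\equiv0$, and $u$ is non-radiative in both directions by Lemma \ref{nonrad} (2). By \eqref{pick} and the convergence in $L^2_{\rm loc}$, we have $\sigma^2\le2$ on $\mathcal C(u)$. By Proposition \ref{decay} (1), $\mathcal C(u)\ne\emptyset$.

\textbf{Step 2. The radius.} Let $c_0=c_0(N)>0$ be a small constant, fixed in Step 3, and set
\[
r(t)^2=\sup\big\{(\sigma^2-c_0|t-t'|)_+:(t',\sigma)\in\mathcal C(u)\big\}.
\]
Then $r^2$ is $c_0$-Lipschitz, $0\le r\le\sqrt2$ and $r\not\equiv0$. Moreover $\m_{u(t)}(\sigma)\le\eta\sigma^2$ for $\sigma>r(t)$. Let $\Lambda=\M r\le\sqrt2$. By Proposition \ref{decay} (2) and a dyadic decomposition, for every $R>0$,
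\begin{equation}\label{ER}
\mathcal E_R(t):=\sup_x\int\frac{\rho(t,y)}{\langle x-y\rangle_R^s}\,dy\lesssim R^{-\frac1N}\Lambda(t)^{1+\frac2N}\lesssim R^{-\frac1N}\Lambda(t)^{2-s}.
\end{equation}
Write $d\pi=\rho(t,x)\rho(t,y)\,dx\,dy$. We claim that
\begin{equation}\label{lower}
\int\langle x-y\rangle_{r(t)}^{-s-2}\,d\pi\gtrsim r(t)^{2-s}.
\end{equation}
If $r(t)>0$, there is $(t',\sigma)\in\mathcal C(u)$ with $\sigma^2\ge r(t)^2/2$ and $|t-t'|\le\sigma^2/c_0$. By \eqref{lm}, $\m_{u(t)}(2L\sigma)\ge\eta\sigma^2/4$ for a large constant $L$ depending on $\eta$, $c_0$ and $C_0$. So the integral is at least $c\sigma^4\sigma^{-s-2}$, which proves \eqref{lower}.

\textbf{Step 3. The Morawetz inequality.} Let $0<\theta<1$, $R\ge2$, $T\ge R^2$, and put
\[
\varrho(t)=(r(t)^2+\theta)^{1/2},\qquad b=b_{\varrho(t)},\qquad b^R=\chi(\cdot/R)\,b,\qquad X=b^R*\rho .
\]
By the continuity equation, $\partial_tX=\partial_tb^R*\rho-2Db^R*j$. Apply Lemma \ref{mom} to $\chi(t/T)\chi(x/L)X$ and let $L\to\infty$. All terms converge, because $\rho\in L^\infty L^{\frac N{N-2}}$, $j\in L^\infty L^{\frac N{N-1}}$ and $b^R$ is smooth with compact support. Moreover the cut-off in $x$ increases $\omega$ by $O(1/L)$ at most. The field $b^R$ is odd and $Db^R$ is symmetric. With $\xi_{xy}=\xi(x)-\xi(y)$ and all kernels evaluated at $x-y$, we obtain
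\begin{equation}\label{mor}
\int\chi(t/T)J(t)\,dt\le-\frac1T\int\chi'(t/T)\int X\cdot j\,dx\,dt,
\end{equation}
where
\[
J=\int\Big(Db^R\xi_{xy}\cdot\xi_{xy}+\tfrac12\partial_tb^R\cdot\xi_{xy}-\tfrac12\Delta\dv b^R\Big)d\pi+\int\rho(y)Q_{b^R(\cdot-y)}(g)\,dy-C\omega(X).
\]

We first estimate the effect of the cut-off at $R$. By \eqref{Hardy}, applied for each $y$,
\begin{equation}\label{err}
\iint\rho(y)\Big[\frac{|\nabla u|^2+(I_\alpha*g^p)g^p}{\langle x-y\rangle_R^s}+\frac{\rho}{\langle x-y\rangle_R^{s+2}}\Big]dx\,dy\lesssim\mathcal E_R,
\end{equation}
where the numerators are evaluated at $x$. The field $Y=b-b^R$ satisfies $|DY|\lesssim\langle x\rangle_R^{-s}$ and $|D^3Y|\lesssim\langle x\rangle_R^{-s-2}$. Also $\rho|\xi|^2\le|\nabla u|^2$ and $|\nabla g|\le|\nabla u|$. So by \eqref{kernel} and \eqref{err}, we may replace $b^R$ by $b$ in the terms of $J$ containing $Db^R$, $\Delta\dv b^R$ and $Q$, at a cost $O(\mathcal E_R)$. The new terms are finite by \eqref{ER}. Next, $Db^R-\chi(\cdot/R)Db=O(\langle x\rangle_R^{-s})$ and $Db\in\K$, so $\omega(X)\lesssim\mathcal E_R$. Finally $|b^R|\lesssim R^2\langle x\rangle_R^{-s-1}$, so \eqref{err} gives $|\int X\cdot j|\lesssim R^2\mathcal E_R$.

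Now we use the signs. Since $g\le|u|$, $g\in\W_\delta$ and $\varrho>r$, Lemma \ref{loc} gives $Q_{b(\cdot-y)}(g)\ge0$ for every $y$. Since $|\partial_tb^R|\le c_0\langle x\rangle_\varrho^{-s-1}$, we have
\[
|\partial_tb^R\cdot\xi_{xy}|\le c_0\big(\langle x-y\rangle_\varrho^{-s}|\xi_{xy}|^2+\langle x-y\rangle_\varrho^{-s-2}\big).
\]
By \eqref{Db} and \eqref{bilap}, this term is absorbed if $c_0$ is small. Therefore
\[
J\ge c\int\langle x-y\rangle_\varrho^{-s-2}\,d\pi-C\mathcal E_R .
\]
Insert this into \eqref{mor} and let $\theta\to0$. By \eqref{ER}, \eqref{lower} and $T\ge R^2$,
\begin{equation}\label{final}
\int_{-T}^Tr^{2-s}\,dt\le CR^{-\frac1N}\int_{-2T}^{2T}\Lambda^{2-s}\,dt,
\end{equation}
with $C$ independent of $R$ and $T$.

\textbf{Step 4. The contradiction.} The function $f(T)=\frac1T\int_{-T}^Tr^{2-s}$ is bounded, and positive for large $T$. Given $R$, choose $T\ge R^2$ with $\sup_{T'\ge R^2}f(T')\le2f(T)$. Then $f(T)>0$. For $|t|\le2T$, H\"older's inequality gives
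\[
\Lambda(t)\le\M(r1_{[-4T,4T]})(t)+Cf(T)^{1/(2-s)} .
\]
Since $2-s>1$, the maximal theorem yields $\int_{-2T}^{2T}\Lambda^{2-s}\lesssim Tf(4T)+Tf(T)\lesssim Tf(T)$. So \eqref{final} becomes $1\lesssim R^{-1/N}$, which is false for large $R$.
\end{proof}

\section{Global existence, scattering and stability}

\subsection{Absence of concentration}

\begin{proposition}\label{nocon}
For every $T>0$,
\[
\lim_{M\to\infty}\ \sup_{k\ge k_0}\ \sup_{|t|\le T}\|P_{>M}\psi_k(t)\|_{2^*}=0 .
\]
If $\mu=0$, then also $\sup_{k\ge k_0}\|\psi_k(t)\|_{2^*}\to0$ as $|t|\to\infty$.
\end{proposition}

\begin{proof}
Suppose that one of the claims fails. By \eqref{GMO}, there are $c>0$ and $k_n,t_n,\sigma_n,x_n$ with
\[
\int_{B(x_n,\sigma_n)}|\psi_{k_n}(t_n)|^2\ge c\,\sigma_n^2 .
\]
Here either $\sigma_n\to0$ and $t_n$ is bounded, or $\mu=0$ and $|t_n|\to\infty$. By Lemma \ref{mass} (2), $|t_n|/\sigma_n^2\to\infty$. Replacing $\psi_k(t)$ by $\overline{\psi_k(-t)}$ if necessary, we may assume $t_n>0$. The corresponding blow-up limit is nonzero, and it is non-radiative in the past by Lemma \ref{nonrad} (1). This contradicts Theorem \ref{liou}.
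\end{proof}

Let $\psi$ be any limit of $\psi_{k_n}$ in $C_{\rm loc}(\R;L^2_{\rm loc})$ with $k_n\to\infty$. As in Section 4, it is a weak solution of \eqref{eq}, bounded in $H^1$, and it conserves the mass. Hence $\psi\in C(\R;L^2)$ and $\psi_{k_n}(t)\to\psi(t)$ in $L^2$. By Proposition \ref{nocon} and Bernstein's inequality, both statements also hold in $L^{2^*}$. Consequently
\[
E(\psi(t))\le\liminf E(\psi_{k_n}(t))\le\lim E^{k_n}(\psi_0)=E(\psi_0).
\]
This proves part (1) of Theorems \ref{T1} and \ref{T2}.

\subsection{The case $p\ge2$}

Let $S(I)=L^\infty(I;L^2)\cap L^2(I;L^{2^*})$.

\begin{lemma}\label{lip}
Let $p\ge2$, let $I$ be a compact interval and $t_0\in I$. If $z,z'\in C(I;L^{2^*})$ are weak solutions of the equation in \eqref{eq}, then
\[
\|z-z'\|_{S(I)}\le C\|z(t_0)-z'(t_0)\|_2 .
\]
The constant is uniform when $z'$ ranges over the spatial translates of $z$. Moreover $z\in C(I;H^1)$.
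\end{lemma}

\begin{proof}
Let $H=|z|+|z'|$ and $d=|z-z'|\in S(I)$. Then
\begin{equation}\label{diff}
|F_\infty(z)-F_\infty(z')|\lesssim(I_\alpha*H^p)H^{p-2}d+H^{p-1}I_\alpha*(H^{p-1}d).
\end{equation}
The orbits are compact in $L^{2^*}$. So $H=H_1+H_2$, where $\sup_t\|H_1\|_{2^*}$ is as small as we wish and $H_2$ is bounded in $L^{2^*}\cap L^\infty$. Let $I'\subset I$ be a subinterval. By Lemma \ref{HLS} (1), the terms containing only $H_1$ are bounded in $L^2_t[2]$ by a small multiple of $\|d\|_{S(I')}$.

In the other terms we measure $H_2$ in $[-\epsilon]$. Each is then bounded by $C|I'|^{\kappa/2}\|d\|_{S(I')}$ in the dual Strichartz space $L_t^{2/(1+\kappa)}[2-\kappa]$, for some small $\kappa>0$. The local term satisfies $\|H^{q-2}d\|_{q'}\lesssim\|d\|_q$. Since $q<2^*$, it also gains a positive power of $|I'|$. The Strichartz estimates give the claim on short intervals, and iteration gives it on $I$.

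For $z'=z(\cdot+y)$, the same bounds show that the difference quotients of the nonlinearity are bounded in a sum of dual Strichartz spaces. So its gradient lies in that sum, and $z\in C(I;H^1)$.
\end{proof}

For $p\ge2$, Lemma \ref{lip} gives $\psi\in C(\R;H^1)$ and the stated uniqueness. By continuity and the energy inequality, each $\psi(t_1)$ satisfies the hypotheses of the relevant theorem; here we use \eqref{barrier} or Lemma \ref{fiber}. The solution constructed from $\psi(t_1)$ coincides with $\psi(t_1+\cdot)$ by uniqueness. Its energy inequality gives $E(\psi_0)\le E(\psi(t_1))$, so the energy is conserved.

\subsection{Scattering and stability}

\ \smallskip

\textbf{Proof of Theorem \ref{T1}}. It remains to prove the statements on scattering. By Proposition \ref{nocon}, $\|\psi(t)\|_{2^*}\to0$ as $|t|\to\infty$. By Lemma \ref{HLS},
\[
\|F_\infty(\psi)\|_{[2]}\lesssim\|\psi\|_{2^*}^{2p-2}\|\psi\|_{2^*}.
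\]
For large $T$ and any $T'>T$, the endpoint Strichartz estimate therefore gives
\[
\|\psi\|_{S([T,T'])}\le C\|\psi_0\|_2+\tfrac12\|\psi\|_{S([T,T'])},
\]
where the norm is finite. Negative times are treated in the same way. Thus $\psi\in L^2(\R;L^{2^*})$ and $F_\infty(\psi)\in L^2_t[2]$, so $e^{-it\Delta}\psi(t)$ converges in $L^2$ as $t\to\pm\infty$. It is bounded in $H^1$, and \eqref{scat} follows by interpolation.

If $p\ge2$, apply the same argument to $\psi(\cdot+y)-\psi$, using \eqref{diff}. We get $\nabla\psi\in L^2(\R;L^{2^*})$ and $\nabla F_\infty(\psi)\in L^2_t[2]$. Hence the convergence holds in $H^1$. \qed

\smallskip
\textbf{Proof of Theorem \ref{T2}}. Only (3) remains. We use the following facts from \cite[Theorem 1.3, Lemma 3.5, Proposition 3.6]{Li}. The set $\mathcal G_a$ consists of the minimizers of $E$ on $S_a\cap\{\|\nabla v\|_2^2<\rho_0\}$, and it is compact up to translations. The map $a\mapsto m_a$ is continuous. If $\|\nabla v_n\|_2^2<\rho_0$, $\|v_n\|_2^2\to a$ and $E(v_n)\to m_a$, then a subsequence of $v_n$ converges in $H^1$, up to translations, to an element of $\mathcal G_a$.

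Let $\operatorname{dist}_{H^1}(\psi_0^n,\mathcal G_a)\to0$ and $a_n=\|\psi_0^n\|_2^2$. For large $n$ we have $a_n<a_0$, $E(\psi_0^n)<0$ and $\|\nabla\psi_0^n\|_2^2<\rho_0$. By Lemma \ref{fiber}, $\Psi_{\psi_0^n}$ is negative at $1$ and nonnegative at some larger point. So $\tau^-_{\psi_0^n}>1$, and part (1) applies.

Let $\psi^n$ be the resulting solutions and $t_n$ any times. Lemma \ref{approx} (3) gives $\|\nabla\psi^n(t_n)\|_2^2\le\rho_0$, and equality is excluded because the energy is negative. Hence
\[
m_{a_n}\le E(\psi^n(t_n))\le E(\psi_0^n)\to m_a .
\]
The facts above give $\operatorname{dist}_{H^1}(\psi^n(t_n),\mathcal G_a)\to0$, which proves (3). \qed

\end{document}
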